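\documentclass[12pt]{amsart}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ca}{\mathcal{A}}
\newcommand{\cj}{\mathcal{J}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\MC}{\operatorname{MC}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\shAut}{\underline{\operatorname{Aut}}}
\newcommand{\shIsom}{\underline{\operatorname{Isom}}}

\begin{document}

\title[Azumaya algebras and triangular matrices]{Deformations of Azumaya algebras via triangular matrices}
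\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

In this note we give a short proof that an Azumaya algebra $\ca$ on a
manifold has the same deformation theory as the sheaf $\co$ of
functions.

Since the work of Gerstenhaber \cite{G}, deformations of an algebra
have been described by its Hochschild cochains, which form a
differential graded Lie algebra (DGLA). Quasi-isomorphic DGLAs have
equivalent deformation theories \cite{GM}, \cite{Ge}. The problem is
therefore to compare the DGLAs $C^\bullet(\ca)[1]$ and
$C^\bullet(\co)[1]$ of multidifferential cochains.

Bressler, Gorokhovsky, Nest and Tsygan \cite{BGNT} proved that these
are canonically isomorphic in the derived category of DGLAs, on a
smooth manifold, on a complex manifold, and in the presence of an
integrable complex distribution. They resolve both sides by jets,
choose a connection and an identification of jet algebras, and correct
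the cotrace map by an exponential. A further argument on
$[0,1]\times X$ shows that the choices do not matter.
Dolgushev \cite{Do} treats endomorphism algebras of vector bundles in
a similar way, with Fedosov resolutions. For the related theory of
gerbes see \cite{BGNT1}, \cite{BGNT2}.

We construct instead, without making any choices, one sheaf of DGLAs
and two surjective quasi-isomorphisms
\begin{equation}\label{roof}
C^\bullet(\ca)[1]\longleftarrow K^\bullet(\ca)[1]
\longrightarrow C^\bullet(\co)[1].
\end{equation}
Locally $\ca$ is the endomorphism algebra of $E=\co^n$, and
$K^\bullet(\ca)$ is the complex which describes simultaneous
deformations of $\ca$, of $\co$ and of the bimodule $E$. The arrows
are projections, and two explicit homotopies show that their kernels
are acyclic. The module $E$ need not exist globally. However, its
transition matrices, normalized to have determinant one, are
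determined up to constants. A cochain which involves $E$ has exactly
one argument in $E$ and takes its value in $E$, so the constants
cancel and $K^\bullet(\ca)$ exists globally.

This is the whole argument. It uses no jets, connections or
resolutions, and it does not assume Morita invariance of Hochschild
cohomology. It is the same in the smooth and in the holomorphic case.
As in \cite{BGNT}, the passage from DGLAs to deformations rests on the
general invariance theorem, recalled below as Theorem \ref{GM}.

The two ingredients have been used before. The complex attached to a
bimodule, with its two projections, is due to Keller \cite{Ke}, who
used it to prove derived invariance of the Hochschild complex.
Shoikhet \cite{Sh} applied it in deformation quantization. Liao and
Seol \cite{LS} describe it as a subcomplex of the cochains of a
triangular algebra and work with its rows and columns, as we do. Our
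homotopies are the usual ones for the bar complex of a projective
module. Deformations of a vector bundle together with its endomorphism
algebra were studied by Bursztyn and Waldmann \cite{BW}. The second
ingredient, that differential operators on a projective bundle make
sense globally although its sections do not, appears in the work of
Mathai, Melrose and Singer \cite{MMS}. The contribution of this note
is to observe that the multidifferential version of Keller's complex
globalizes in the same way, and that this proves the theorem of
\cite{BGNT}.

\section{Azumaya algebras.}\label{sec:azumaya}

Let $X$ be a paracompact smooth manifold. Until Section
\ref{sec:hol}, $\co=\co_X$ is its sheaf of smooth complex functions.
Put $M=\Mat_n(\co)$, and let $E=\co^n$ be the sheaf of columns, with
standard basis $e_1,\dots,e_n$. The transposed rows are $e_i^t$, and
$e_{ij}=e_ie_j^t$.

\begin{definition}
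A sheaf of $\co$-algebras $\ca$ is an \emph{Azumaya algebra} if every
point has a neighborhood over which $\ca\cong M$ as $\co$-algebras,
for some $n\geq1$.
\end{definition}

Working on each component of $X$, we take $n$ to be fixed. Write
$\shAut(M)$ for the sheaf of $\co$-algebra automorphisms of $M$. The
following form of the Skolem--Noether theorem uses only one property
of $\co$:
\begin{equation}\label{roots}
\text{each stalk $\co_x$ is a local ring whose units have $n$-th roots.}
\end{equation}

\begin{lemma}\label{SN}
Every section $\alpha$ of $\shAut(M)$ is locally of the form
$a\mapsto gag^{-1}$ with $g\in\SL_n(\co)$. The matrix $g$ is unique up
to a locally constant scalar factor.
\end{lemma}

\begin{proof}
Since $\alpha$ is determined by the sections $\alpha(e_{ij})$, we may
work over $\co_x$. Choose a column $w$ such that $\alpha(e_{11})w$ is
nonzero modulo the maximal ideal, and define $g$ by
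$ge_i=\alpha(e_{i1})w$. Then $\alpha(a)g=ga$ for $a=e_{jk}$, hence for
all $a$. Over the residue field, $g$ is nonzero and its kernel is
stable under all matrices, so $g$ is invertible. Divide it by an
$n$-th root of $\det g$.

Two choices of $g$ differ by a central element $z\in\co_x$ with
$z^n=1$. Thus $\prod_\zeta(z-\zeta)=0$, where $\zeta$ runs over the
complex $n$-th roots of unity. The difference of any two factors is a
unit, so all factors but one are units. The remaining factor vanishes.
\end{proof}

\section{Triangular matrices.}\label{sec:triangular}

\subsection{Hochschild cochains}
Let $B$ be an $\co$-algebra, locally free of finite rank, with product
$m$. Denote by $C^k(B)$ the sheaf of $\CC$-multilinear maps
$B^{\times k}\to B$ which are multidifferential operators; in
particular $C^0(B)=B$. It is an $\co$-module under multiplication of
values. We use only that multidifferential operators include all
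$\co$-multilinear maps and all sections, and are closed under sums and
substitution.

For $\phi\in C^k(B)$ and $\psi\in C^l(B)$, let $\phi\circ_i\psi$ be
the result of substituting $\psi$ for the $i$-th argument of $\phi$.
The formulas
\begin{gather*}
\phi\circ\psi=\sum_{i=1}^k(-1)^{(i-1)(l-1)}\phi\circ_i\psi,\\
[\phi,\psi]=\phi\circ\psi-(-1)^{(k-1)(l-1)}\psi\circ\phi,
\qquad \delta=[m,\,\cdot\,]
\end{gather*}
make $C^\bullet(B)[1]$ a sheaf of DGLAs. On $C^k(B)$ we have
$\delta=(-1)^{k-1}b$, where
\begin{multline}\label{b}
(b\phi)(x_1,\dots,x_{k+1})=x_1\phi(x_2,\dots,x_{k+1})\\
+\sum_{i=1}^k(-1)^i\phi(\dots,x_ix_{i+1},\dots)
+(-1)^{k+1}\phi(x_1,\dots,x_k)x_{k+1}.
\end{multline}
So cohomology may be computed with $b$.

\subsection{Keller's complex}
Consider the algebra
\[
T=\begin{pmatrix}M&E\\0&\co\end{pmatrix}=M\oplus E\oplus\co .
\]
For $p,q\geq0$ let $K^{p,q}$ be the sheaf of multidifferential
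operators
\[
M^{\times p}\times E\times\co^{\times q}\to E,
\]
and put $K^{p,-1}=C^p(M)$ and $K^{-1,q}=C^q(\co)$. We regard these
operators as cochains of $T$ which vanish on all other products of the
three summands. For $k\geq0$ set
\[
K^k=\bigoplus_{\substack{p,q\geq-1\\ p+q+1=k}}K^{p,q}\ \subset\ C^k(T).
\]
Let $\pi_M:K^\bullet\to C^\bullet(M)$ and
$\pi_\co:K^\bullet\to C^\bullet(\co)$ be the projections onto the
summands with $q=-1$ and with $p=-1$.

\begin{lemma}\label{closed}
$K^\bullet[1]$ is a sub-DGLA of $C^\bullet(T)[1]$, and $\pi_M$,
$\pi_\co$ are morphisms of DGLAs.
\end{lemma}

\begin{proof}
Let each of $\phi,\psi$ lie in one of the summands. Then
$\phi\circ_i\psi=0$ unless $\psi$ takes values where $\phi$ takes its
$i$-th argument. In that case the substitution replaces an argument
$M$ by $M^{\times r}$, or $\co$ by $\co^{\times s}$, or $E$ by
$M^{\times r}\times E\times\co^{\times s}$. The result lies again in
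$K^\bullet$. It can have a nonzero component in $C^\bullet(M)$ only if
both $\phi$ and $\psi$ lie in $C^\bullet(M)$, and likewise for
$C^\bullet(\co)$. Hence both projections commute with all $\circ_i$.
Finally, the product of $T$ is the sum of
\[
M\times M\to M,\quad M\times E\to E,\quad E\times\co\to E,\quad
\co\times\co\to\co .
\]
So it lies in $K^2$ and projects to the products of $M$ and of $\co$.
\end{proof}

\begin{prop}\label{acyclic}
The kernels of $\pi_M$ and $\pi_\co$ are acyclic.
\end{prop}

\begin{proof}
By \eqref{b}, $b=b'+b''$, where $b'$ raises $p$ by one and $b''$
raises $q$ by one. Thus $K^{\bullet,\bullet}$ is a double complex with
finitely many terms in each total degree. The kernel of $\pi_M$
consists of the rows $K^{\bullet,q}$ with $q\geq0$, and the kernel of
$\pi_\co$ of the columns $K^{p,\bullet}$ with $p\geq0$. It suffices to
contract each of these rows and columns. Below, $a_i\in M$, $v\in E$
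and $f_j\in\co$.

\emph{Rows.} Fix $q\geq0$ and omit the arguments $f_1,\dots,f_q$,
which $b'$ does not touch. Then $(b'\phi)(v)=v\phi$ for $p=-1$, while
for $p\geq0$
\begin{multline}\label{row}
(b'\phi)(a_1,\dots,a_{p+1},v)=a_1\phi(a_2,\dots,a_{p+1},v)\\
+\sum_{i=1}^p(-1)^i\phi(\dots,a_ia_{i+1},\dots,v)
+(-1)^{p+1}\phi(a_1,\dots,a_p,a_{p+1}v).
\end{multline}
Define $h':K^{p,q}\to K^{p-1,q}$ by
\begin{align*}
h'\phi&=e_1^t\,\phi(e_1) &&(p=0),\\
(h'\phi)(a_1,\dots,a_{p-1},v)&=(-1)^p\phi(a_1,\dots,a_{p-1},ve_1^t,e_1)
&&(p\geq1).
\end{align*}
For $p=-1$ we get $h'b'\phi=e_1^te_1\phi=\phi$. For $p\geq0$,
\[
(h'b'\phi)(a_1,\dots,a_p,v)=(-1)^{p+1}(b'\phi)(a_1,\dots,a_p,ve_1^t,e_1).
\]
Expand this by \eqref{row}. The last term gives
$\phi(a_1,\dots,a_p,v)$, because $ve_1^te_1=v$. The other terms are,
one by one, those of $-(b'h'\phi)(a_1,\dots,a_p,v)$. Hence
$h'b'+b'h'=\id$.

\emph{Columns.} Fix $p\geq0$, omit the arguments $a_1,\dots,a_p$, and
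put $d=(-1)^{p+1}b''$. Then $(d\phi)(v)=\phi v$ for $q=-1$, while for
$q\geq0$
\begin{multline}\label{column}
(d\phi)(v,f_1,\dots,f_{q+1})=\phi(vf_1,f_2,\dots,f_{q+1})\\
+\sum_{j=1}^q(-1)^j\phi(v,\dots,f_jf_{j+1},\dots)
+(-1)^{q+1}\phi(v,f_1,\dots,f_q)f_{q+1}.
\end{multline}
Define $h'':K^{p,q}\to K^{p,q-1}$ by
\begin{align*}
h''\phi&=\textstyle\sum_i\phi(e_i)\,e_i^t &&(q=0),\\
(h''\phi)(v,f_1,\dots,f_{q-1})&=
\textstyle\sum_i\phi(e_i,e_i^tv,f_1,\dots,f_{q-1}) &&(q\geq1).
\end{align*}
For $q=-1$ we get $h''d\phi=\sum_i\phi e_ie_i^t=\phi$. For $q\geq0$,
\[
(h''d\phi)(v,f_1,\dots,f_q)=\sum_i(d\phi)(e_i,e_i^tv,f_1,\dots,f_q).
\]
Expand this by \eqref{column}. The first term gives
$\phi(v,f_1,\dots,f_q)$, because $\sum_ie_ie_i^tv=v$. The other terms
are, one by one, those of $-(dh''\phi)(v,f_1,\dots,f_q)$. Hence
$h''d+dh''=\id$.

Both homotopies are built from substitutions of sections and of
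$\co$-linear maps, so they preserve multidifferential operators.
\end{proof}

\section{Deformations of Azumaya algebras.}

\subsection{Formal deformation theory}
Let $\fa$ be a commutative local Artin $\CC$-algebra with maximal
ideal $\fm$ and residue field $\CC$. For a DGLA $L$ concentrated in
degrees $\geq-1$, denote by $\MC(L)(\fa)$ the Deligne $2$-groupoid of
$L\otimes\fm$. Its objects are the solutions $\lambda\in L^1\otimes\fm$
of $\delta\lambda+\frac12[\lambda,\lambda]=0$. Its $1$-morphisms are
the gauge transformations $e^\xi$, $\xi\in L^0\otimes\fm$. If $e^\xi$
has source $\lambda$, the $2$-morphisms out of it are the elements
$t\in L^{-1}\otimes\fm$, the target of $t$ being
$e^\xi e^{\delta t+[\lambda,t]}$.

\begin{thm}[\cite{GM}; {\cite[\S2.3]{Ge}}]\label{GM}
If $L_1\to L_2$ is a quasi-isomorphism of DGLAs concentrated in
degrees $\geq-1$, then $\MC(L_1)(\fa)\to\MC(L_2)(\fa)$ is an
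equivalence of $2$-groupoids for every $\fa$. That is, it is bijective
on $\pi_0$, and on $\pi_1$ and $\pi_2$ at every object.
\end{thm}

\subsection{The main theorem}
A \emph{deformation} of $\ca$ over $\fa$ is an associative
$\fa$-bilinear product $*=m+\lambda$ on $\ca\otimes\fa$ with
$\lambda\in\Gamma(X;C^2(\ca))\otimes\fm$. An \emph{isomorphism} of
deformations is an isomorphism of algebras which lies in
$\id+\Gamma(X;C^1(\ca))\otimes\fm$. A \emph{$2$-morphism} is an
element of $1+\Gamma(X;\ca)\otimes\fm$ which conjugates one
isomorphism into another. These form a $2$-groupoid $\Def(\ca)(\fa)$.

Associativity of $*$ is the Maurer--Cartan equation for $\lambda$. As
$\fm$ is nilpotent, an isomorphism is uniquely of the form $e^\xi$,
and a $2$-morphism is uniquely the $*$-exponential of an element of
$\Gamma(X;\ca)\otimes\fm$. This gives the standard identification
(\cite{G}; cf.\ \cite[\S3.2]{BGNT2})
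\begin{equation}\label{dictionary}
\Def(\ca)=\MC\bigl(\Gamma(X;C^\bullet(\ca))[1]\bigr).
\end{equation}

\begin{thm}[{\cite[Theorem 10]{BGNT}}]\label{main}
For every Azumaya algebra $\ca$ on $X$, the functors $\Def(\ca)$ and
$\Def(\co_X)$ are canonically equivalent.
\end{thm}

\begin{remark}
On $\pi_0$ this is the bijection between isomorphism classes of
deformations which the proof in \cite{BGNT} establishes. One also
obtains an equivalence of ordinary groupoids, with isomorphisms taken
modulo inner ones. Inner automorphisms must be accounted for in some
such way. If $X$ is a point and $\fa=\CC[\epsilon]/(\epsilon^2)$, the
trivial deformation of $\Mat_n(\CC)$ has automorphism group
$\mathfrak{sl}_n(\CC)$, while that of $\CC$ has only the identity.
\end{remark}

\subsection{Gluing the deformation complexes}

\begin{thm}\label{technical}
To every Azumaya algebra $\ca$ there is canonically attached a diagram
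\eqref{roof} of quasi-isomorphisms of sheaves of DGLAs. Its formation
commutes with isomorphisms of Azumaya algebras and with restriction to
open sets. In each degree, both arrows are split surjections of
$\co$-modules.
\end{thm}

\begin{proof}
A section $g$ of $\SL_n(\co)$ acts on $T$ by the $\co$-algebra
automorphism
\[
(a,v,f)\mapsto(gag^{-1},gv,f).
\]
It therefore acts $\co$-linearly on the DGLA $C^\bullet(T)[1]$, and it
preserves each $K^{p,q}$. Suppose that $g=\zeta$ is a constant scalar.
Then it acts trivially on $C^\bullet(M)$ and on $C^\bullet(\co)$. It
also fixes every $\phi\in K^{p,q}$ with $p,q\geq0$, since by
$\CC$-linearity
\[
\zeta\,\phi(a_1,\dots,a_p,\zeta^{-1}v,f_1,\dots,f_q)
=\phi(a_1,\dots,a_p,v,f_1,\dots,f_q).
\]
By Lemma \ref{SN}, the action descends to an action of $\shAut(M)$ on
the DGLA $K^\bullet[1]$. The projections are equivariant for the
natural action on $C^\bullet(M)$ and the trivial action on
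$C^\bullet(\co)$.

Now twist by the $\shAut(M)$-torsor of all local trivializations of
$\ca$:
\[
K^\bullet(\ca)=\shIsom(M,\ca)\times^{\shAut(M)}K^\bullet .
\]
Explicitly, a section over $U$ assigns to every open $V\subset U$ and
every isomorphism $\tau:M|_V\to\ca|_V$ an element
$s_\tau\in K^\bullet(V)$, compatibly with restriction and so that
$s_{\tau\alpha}=\alpha^{-1}s_\tau$ for $\alpha\in\shAut(M)(V)$. This
definition involves no choices and has the stated naturality.

The same twist turns $C^\bullet(M)$ into $C^\bullet(\ca)$ and leaves
$C^\bullet(\co)$ unchanged. So $\pi_M$ and $\pi_\co$ induce the arrows
of \eqref{roof}. They are projections onto direct summands, because
the bigrading is preserved. Over an open set where $\ca$ is trivial,
the diagram is isomorphic to that of Lemma \ref{closed}. Hence the
arrows are quasi-isomorphisms by Proposition \ref{acyclic}.
\end{proof}

\subsection{The proof of Theorem \ref{main}}\label{proof}
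The kernels of the arrows in \eqref{roof} are exact, bounded below
complexes of $\co_X$-modules. These sheaves are fine, so the complexes
of their global sections are exact. The arrows are split in each
degree, so they remain surjective on global sections. Thus
$\Gamma(X;\,\cdot\,)$ takes \eqref{roof} to a pair of
quasi-isomorphisms of DGLAs. By Theorem \ref{GM} and
\eqref{dictionary} they induce equivalences
\[
\Def(\ca)\longleftarrow\MC\bigl(\Gamma(X;K^\bullet(\ca))[1]\bigr)
\longrightarrow\Def(\co_X),
\]
natural in $\fa$ and with respect to isomorphisms of $\ca$. \qed

\begin{remark}
The arrows of \eqref{roof} preserve $m$ and all the operations
$\circ_i$. They therefore also preserve cup products and braces.
\end{remark}

\section{Holomorphic case.}\label{sec:hol}

\subsection{Complex distributions}
Let $\cp$ be a subbundle of the complexified tangent bundle of $X$.
From now on $\co=\co_{X/\cp}$ is the sheaf of smooth functions
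annihilated by $\cp$. For $\cp=0$ this is $\co_X$. For a complex
manifold and $\cp=T^{0,1}X$ it is the sheaf of holomorphic functions.

\begin{thm}\label{hol}
Theorem \ref{technical} holds for Azumaya algebras over $\co_{X/\cp}$.
In particular, $C^\bullet(\ca)[1]$ and $C^\bullet(\co_{X/\cp})[1]$ are
canonically isomorphic in the derived category of sheaves of DGLAs.
\end{thm}

\begin{proof}
The proof of Theorem \ref{technical} used only that $\co$ is a sheaf
of commutative $\CC$-algebras satisfying \eqref{roots}. Let
$f\in\co_x$ with $f(x)\neq0$. If $u$ is a function of one variable,
holomorphic near $f(x)$, then $u\circ f$ is annihilated by $\cp$, by
the chain rule. Taking for $u(z)$ the function $z^{-1}$ and a branch
of $z^{1/n}$ gives \eqref{roots}.
\end{proof}

One may replace $C^\bullet(\co)[1]$ by the sub-DGLA
$\overline C^\bullet(\co)[1]$ of normalized cochains, since the
normalized subcomplex of any cosimplicial vector space is
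quasi-isomorphic to the whole complex. This gives
\cite[Corollary 35]{BGNT}.

\subsection{Dolbeault and de Rham complexes}
The comparison is also formulated in \cite{BGNT} in terms of
resolutions. We have not needed them, but the same construction gives
those statements too. Consider either of the following sheaves of
DGLAs $R(B)$, attached to an $\co$-algebra $B$ which is locally free
of finite rank.
\begin{enumerate}
\item For a complex manifold,
$R(B)=\Omega^{0,\bullet}_X\otimes_\co C^\bullet(B)[1]$, with
differential $\overline\partial+\delta$. In holomorphic coordinates,
its sections are multidifferential operators in the
$\partial/\partial z_j$ whose coefficients are $(0,r)$-forms.
\item For an integrable $\cp$,
$R(B)=\Omega^\bullet_X\otimes_{\co_X}C^\bullet(\cj(B))[1]$, with
differential $\nabla^{can}+\delta$. Here $\cj(B)$ is the algebra of
infinite jets of $B$ with scalars extended to $\co_X$, the connection
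$\nabla^{can}$ is its canonical flat one, and cochains are continuous
and $\co_X$-multilinear.
\end{enumerate}

\begin{cor}
In both cases there is a canonical diagram of quasi-isomorphisms of
sheaves of DGLAs $R(\ca)\leftarrow R_K(\ca)\to R(\co)$. It induces
quasi-isomorphisms on global sections.
\end{cor}

\begin{proof}
Let $R_K\subset R(T)$ consist of the forms with values in cochains of
the types $(p,q)$ of Section \ref{sec:triangular}. In case (2) this
makes sense because $\cj(T)$ is the same triangular algebra with
entries in $\cj(\co)$. The operators $\overline\partial$ and
$\nabla^{can}$ act entrywise, so they preserve the types, and Lemma
\ref{closed} applies to $R_K$. The group $\SL_n(\co)$ acts on $R_K$
through its action on $T$, and constant scalars again act trivially.
Twisting as in Theorem \ref{technical} gives the diagram.

Filter the kernels of the two arrows by the degree of forms. The
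filtration is finite, and the differential on its quotients is
$\pm\delta$. The formulas for $h'$ and $h''$ make sense with entries
in $\cj(\co)$ as well as in $\co$, and they commute with
multiplication of values by functions. So they extend to cochains with
coefficients in forms, and the quotients are acyclic by the proof of
Proposition \ref{acyclic}. All the sheaves are fine, so the argument
of \S\ref{proof} gives the last assertion.
\end{proof}

Case (2), with normalized cochains on the side of $\co$, gives
\cite[Theorems 20 and 34]{BGNT}.

\begin{thebibliography}{BGNT2}

\bibitem[BGNT]{BGNT} P.~Bressler, A.~Gorokhovsky, R.~Nest, B.~Tsygan,
\emph{Deformations of Azumaya algebras}, arXiv:math/0609575.

\bibitem[BGNT1]{BGNT1} P.~Bressler, A.~Gorokhovsky, R.~Nest, B.~Tsygan,
\emph{Deformation quantization of gerbes}, arXiv:math/0512136.

\bibitem[BGNT2]{BGNT2} P.~Bressler, A.~Gorokhovsky, R.~Nest, B.~Tsygan,
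\emph{Deformations of gerbes on smooth manifolds}, arXiv:math/0701380.

\bibitem[BW]{BW} H.~Bursztyn, S.~Waldmann, \emph{Deformation
quantization of Hermitian vector bundles}, arXiv:math/0009170.

\bibitem[Do]{Do} V.~Dolgushev, \emph{Formality theorem for Hochschild
(co)chains of the algebra of endomorphisms of a vector bundle},
arXiv:math/0608112.

\bibitem[G]{G} M.~Gerstenhaber, \emph{On the deformation of rings and
algebras}, Ann. of Math. \textbf{79} (1964), 59--103.

\bibitem[Ge]{Ge} E.~Getzler, \emph{A Darboux theorem for Hamiltonian
operators in the formal calculus of variations}, Duke Math. J.
\textbf{111} (2002), 535--560; arXiv:math/0002164.

\bibitem[GM]{GM} W.~Goldman, J.~Millson, \emph{The deformation theory
of representations of fundamental groups of compact K\"ahler
manifolds}, Publ. Math. IH\'ES \textbf{67} (1988), 43--96.

\bibitem[Ke]{Ke} B.~Keller, \emph{Derived invariance of higher
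structures on the Hochschild complex}, preprint, 2003.

\bibitem[LS]{LS} H.-Y.~Liao, S.~Seol, \emph{Keller admissible triples
and Duflo theorem}, arXiv:2109.06413.

\bibitem[MMS]{MMS} V.~Mathai, R.~B.~Melrose, I.~M.~Singer,
\emph{Fractional analytic index}, J. Differential Geom. \textbf{74}
(2006), 265--292.

\bibitem[Sh]{Sh} B.~Shoikhet, \emph{Koszul duality in deformation
quantization and Tamarkin's approach to Kontsevich formality},
arXiv:0805.0174.

\end{thebibliography}

\end{document}
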